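\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}

\title{Hibi's Conjecture for Atomic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite lattice is integral if it carries a homogeneous algebra with straightening laws that is a domain. Hibi conjectured in 1987 that integral lattices are Cohen-Macaulay. We prove this for all atomic lattices, and more generally whenever the elements below each join-irreducible form a chain. For arbitrary lattices, we prove it provided that straightening a product $xy$ only involves elements below $x\vee y$. As an application, we show that a simplicial complex with integral face lattice is a matroid, that integrality depends on the base field, and we classify the integral complemented modular lattices. The conjecture remains open in general: our induction passes to intervals, and we exhibit an integral lattice with a non-integral interval.
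\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $P$ be a finite poset and $\KK$ a field. An \emph{algebra with straightening laws} (ASL) on $P$ is a $\KK$-algebra generated by the elements of $P$, in which the monomials supported on chains form a basis and the product of two incomparable elements is rewritten using smaller elements, see \cite{eisenbud,dep} and \S\ref{sec:basic}. Such an algebra is a flat deformation of the Stanley-Reisner ring of the order complex of $P$. One says that $P$ is \emph{integral over $\KK$} if there is an ASL on $P$ over $\KK$ that is a domain and has all its generators in degree one. It is \emph{integral} if this holds for some $\KK$.

Hibi \cite{hibi} proved that distributive lattices are integral, and conjectured that \emph{every integral lattice is Cohen-Macaulay}. By a theorem of Conca and Varbaro \cite[Corollary 3.9]{cv}, an ASL is Cohen-Macaulay if and only if its poset is. The conjecture thus predicts that every homogeneous ASL domain on a lattice is a Cohen-Macaulay ring.

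Homogeneous ASL domains of dimension three are Cohen-Macaulay by work of Hibi and Watanabe \cite{hw}. For general posets this fails in dimension four: Terai \cite{terai} gave a homogeneous counterexample in characteristic two, and Hibi and Qureshi \cite{hq} gave a weighted one over any field. The main general constraint is due to Kalkbrener and Sturmfels \cite{ks}, whose theorem implies that an integral poset is pure and strongly connected. Matsushita, Miyashita and Tani \cite{mmt} recently deduced Hibi's conjecture for join- and meet-semidistributive lattices, by showing that for these lattices strong connectivity already forces the Cohen-Macaulay property.

Our aim here is to prove the conjecture for atomic lattices. For this class connectivity says little: the face lattice of any triangulated connected manifold is atomic, pure and strongly connected.

\subsection{General results}
It is convenient to allow $P$ to be any finite meet-semilattice.

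\begin{definition}
An ASL on $P$ is \emph{bounded} if, whenever $x,y\leq z$ in $P$, the expansion of $xy$ in standard monomials only involves elements $\leq z$.
\end{definition}

For a lattice, this says that straightening $xy$ stays below $x\vee y$. Hibi's relations $xy=(x\wedge y)(x\vee y)$ on a distributive lattice are the basic example. We first prove the conjecture for bounded ASLs, with no restriction on the lattice.

\begin{theorem}[See \S\ref{sec:bounded}]\label{thm:bounded}
Let $A$ be a bounded ASL domain on a finite meet-semilattice $P$. Then:
\begin{enumerate}
\item the fraction field of $A$ is generated over $\KK$ by any maximal chain of $P$, and in particular is purely transcendental;
\item every closed interval of $P$ is integral;
\item $P$ is homotopy Cohen-Macaulay. In particular, $P$ is Cohen-Macaulay over every field and $A$ is a Cohen-Macaulay ring.
\end{enumerate}
\end{theorem}

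\subsection{Results for atomic lattices}
Call $x\in P$ \emph{cyclic} if the elements below $x$ form a chain. A lattice is atomic exactly when all its join-irreducibles are atoms, and atoms are cyclic. For such lattices, boundedness comes for free.

\begin{theorem}[See \S\ref{sec:cyclic}]\label{thm:cyclic}
Let $P$ be a finite meet-semilattice whose join-irreducible elements are cyclic. Then every ASL domain on $P$ is bounded.
\end{theorem}

The two theorems together give our main result.

\begin{cor}\label{cor:main}
Let $L$ be a finite lattice that is atomic, or more generally whose join-irreducible elements are cyclic. If $L$ is integral, then $L$ is Cohen-Macaulay over every field.
\end{cor}

We do not prove Hibi's conjecture for all lattices, and the remaining case cannot be reduced to Theorem \ref{thm:bounded} by choosing a better ASL. Indeed, in \S\ref{sec:unbounded} we construct an integral lattice with ten elements that has a non-integral interval. This lattice is nonetheless Cohen-Macaulay.

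\subsection{Applications}
Our arguments restrict integral lattices far more than the Cohen-Macaulay property does. For a simplicial complex $\Delta$, let $L(\Delta)$ be its face lattice: the poset of all faces, with a largest element adjoined if $\Delta$ is not a simplex. We identify a matroid without loops with its complex of independent sets.

\begin{theorem}[See \S\ref{sec:matroids}]\label{thm:matroid}
Let $\Delta$ be a simplicial complex and $\KK$ an infinite field.
\begin{enumerate}
\item If $L(\Delta)$ is integral, then $\Delta$ is a matroid.
\item If $\Delta$ is a matroid representable over $\KK$, then $L(\Delta)$ is integral over $\KK$.
\item Suppose that $\Delta$ is a matroid in which every element is parallel to another one. If $L(\Delta)$ is integral over $\KK$, then $\Delta$ is representable over $\KK$.
\end{enumerate}
\end{theorem}

For instance, the face lattice of an $n$-gon is integral if and only if $n\leq 4$. The third item shows that integrality is an arithmetic condition as well as a combinatorial one.

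\begin{cor}[See \S\ref{sec:fields}]\label{cor:fields}
There is an integral lattice that is only integral over fields of characteristic two, and one that is only integral over fields of characteristic different from two. Any algorithm deciding integrality of finite lattices over $\QQ$ would yield an algorithm deciding whether a polynomial with integer coefficients has a rational zero.
\end{cor}

Hibi \cite{hibi} also conjectured that all modular lattices are integral. This was disproved by Hibi and Seyed Fakhari \cite{hs} using $h$-vectors. In the complemented case we can say exactly when it holds.

\begin{cor}[See \S\ref{sec:modular}]\label{cor:modular}
A finite complemented modular lattice is integral if and only if it is a product of lattices of rank at most two.
\end{cor}

\subsection{Method}
Let $t$ be the least element of $P$ and $e$ an atom. Killing all elements that are not above $e$ produces an ASL $A_{\geq e}$ on a smaller poset, but this is usually not a domain. However, $A_{\geq e}$ is a special member of the pencil defined by the rational function $e/t$, and we replace it by the generic member. This is simply the subring $\KK(e/t)\cdot A$ of the fraction field of $A$, which we call the \emph{contraction} of $A$ at $e$. In \S\ref{sec:contraction} we show that, under a condition on the products $eb$, the contraction is an ASL on the same poset as $A_{\geq e}$. Passing to a general divisor in order to retain irreducibility is also the idea behind Brion's proof that multiplicity-free subvarieties of flag varieties are Cohen-Macaulay \cite{brion}.

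The complementary operation is to pass to the subalgebra generated by an ideal of $P$ that is straightening-closed in the sense of \cite{bst}. Such ideals can be moved back and forth between $A$ and its contractions. In \S\ref{sec:bounded} this lets us find one from which $P$ is obtained by attaching cones along highly connected subcomplexes. In \S\ref{sec:cyclic} the same mechanism shows that all principal ideals are straightening-closed.

\subsection*{Notation and conventions}
Fields have arbitrary characteristic, and from now on all ASLs are generated in degree one. The letter $P$ denotes a finite meet-semilattice and $t$ its least element. Two elements of $P$ with a common upper bound have a join. An \emph{ideal} of $P$ is a non-empty subset closed under passing to smaller elements. The words ``above'' and ``below'' allow equality. For $Z\subseteq P$ we write $Z_{\leq x}=\{z\in Z\mid z\leq x\}$, and similarly for $<$, $\geq$ and $>$. An element is \emph{join-irreducible} if it covers exactly one element. We have $x\leq y$ if and only if every join-irreducible below $x$ is below $y$. Inductions are always carried out over all base fields at once.

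\section{Algebras with straightening laws}
\subsection{Basic notions}\label{sec:basic}
Let $A$ be a graded $\KK$-algebra with $P\subseteq A_1$. A \emph{standard monomial} is a product $x_1\cdots x_n$ with $n\geq 0$ and $x_1\leq\dots\leq x_n$ in $P$. We say that $A$ is an \emph{ASL on $P$} if:
\begin{enumerate}
\item[(A1)] the standard monomials form a $\KK$-basis of $A$;
\item[(A2)] for all $x,y\in P$, the product $xy$ is a linear combination of standard monomials $pq$ with $p\leq q$ and $p\leq x\wedge y$.
\end{enumerate}
For comparable $x,y$ the second condition is trivially satisfied. For incomparable $x,y$ it rewrites $xy$ using monomials that are smaller in a reverse lexicographic order. Hence, if an algebra is generated by $P$ and satisfies (A2), it is spanned by standard monomials.

We write $\spn{Z}\subseteq A_1$ for the $\KK$-span of $Z\subseteq P$, and $\supp\ell\subseteq P$ for the set of elements occurring in a linear form $\ell\in A_1$. For $x\in P$, the ring
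\[
A_{\geq x}=A/(y\in P\mid y\not\geq x)
\]
is an ASL on $P_{\geq x}$, see \cite[Proposition 1.2]{dep}. We will constantly use three consequences of this:
\begin{itemize}
\item $\ell\in A_1$ is non-zero in $A_{\geq x}$ if and only if $\supp\ell$ meets $P_{\geq x}$;
\item $x$ is not a zero divisor in $A_{\geq x}$;
\item if $y\wedge y'=x$, then in $A_{\geq x}$ the product $yy'$ is $x$ times a linear form.
\end{itemize}

\begin{example}\label{ex:triangle}
Let $P$ consist of the proper subsets of $\{1,2,3\}$. Take variables $t,\sigma_1,\sigma_2$ and set $\sigma_3=(\sigma_1\sigma_2)^{-1}$. The elements $t$, $x_i=t\sigma_i$ and $x_{ij}=t\sigma_i\sigma_j$ generate the coordinate ring of the toric del Pezzo surface of degree six. This is an ASL domain on $P$ with relations
\[
x_ix_j=tx_{ij},\qquad x_ix_{jk}=t^2,\qquad x_{ij}x_{ik}=tx_i.
\]
Its quotient $A_{\geq x_1}=\KK[x_1,x_{12},x_{13}]/(x_{12}x_{13})$ is not a domain.
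\end{example}

\subsection{Closed ideals}
An ideal $\Theta$ of $P$ is \emph{closed} for $A$ if, for all $x,y\in\Theta$, the standard expansion of $xy$ only involves elements of $\Theta$. In that case the subalgebra $\KK[\Theta]$ is an ASL on the meet-semilattice $\Theta$. It is a domain if $A$ is, and it is bounded if $A$ is. Intersections of closed ideals are closed, and $A$ is bounded precisely when all ideals $P_{\leq z}$ are closed.

\begin{definition}
For $j\neq t$, set $\Omega_j=\{x\in P\mid x\not\geq j\}$. We call $j$ \emph{removable} if the ideal $\Omega_j$ is closed.
\end{definition}

\subsection{Order complexes}\label{sec:top}
Topological properties of a poset refer to its order complex. By convention, every complex is $(-2)$-connected, and $(-1)$-connected means non-empty. A complex of dimension $n$ is \emph{spherical} if it is $(n-1)$-connected. Since $P$ has a least element, it is \emph{homotopy Cohen-Macaulay} if and only if it is pure and all open intervals $(x,y)$ and all posets $P_{>x}$ are spherical. This implies that $P$ is Cohen-Macaulay over every field.

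We need three standard facts, for which we refer to \cite[\S9--11]{bjorner}. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. An $(n-1)$-connected complex remains so after attaching a cone along an $(n-2)$-connected subcomplex. Finally, a poset is contractible if some element has a join with every element.

\section{Contracting an atom}\label{sec:contraction}
In this section we fix an ASL domain $A$ on $P$ and an atom $e$ of $P$. We set
\[
\Omega=\Omega_e,\qquad \sigma=e/t\in\Frac A.
\]

\subsection{The pencil of an atom}
For $b\in\Omega$ we have $b\wedge e=t$, so $eb\in tA_1$. Multiplication by $\sigma$ is therefore a linear map $\spn{\Omega}\to A_1$, which we write as $u\mapsto\sigma(u)$. It satisfies
\begin{equation}\label{eqn:swap}
c\cdot\sigma(b)=b\cdot\sigma(c)\qquad\text{for all } b,c\in\Omega.
\end{equation}

\begin{lemma}\label{lemma:support}
Let $b\in\Omega$ and $z\in P$, and assume that $\sigma(b)\neq0$ in $A_{\geq z}$.
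\begin{enumerate}
\item If $z\in\Omega$, then $z\leq b$.
\item We have $\sigma(z\wedge b)\neq 0$ in $A_{\geq z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $z\cdot\sigma(b)$ is non-zero in $A_{\geq z}$. If $z\in\Omega$, it equals $b\cdot\sigma(z)$. Thus $b\neq0$ in $A_{\geq z}$, which is the first claim.

For the second claim, let $c=z\wedge b$ and write $zb=c\ell$ in $A_{\geq c}$. In this ring \eqref{eqn:swap} gives $cz\cdot\sigma(b)=c\ell\cdot\sigma(c)$. Cancelling $c$, we get $z\cdot\sigma(b)=\ell\cdot\sigma(c)$. Now pass to the quotient $A_{\geq z}$.
\end{proof}

\begin{definition}
An element $b\in\Omega$ is \emph{constant} for $e$, with \emph{value} $\lambda\in\KK$, if $\sigma(b)=\lambda b$ in $A_{\geq b}$. We let $F\subseteq\Omega$ be the set of elements that are not constant.
\end{definition}

If $b$ is constant with value $\lambda$, then cancelling $b$ in \eqref{eqn:swap} yields
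\begin{equation}\label{eqn:constant}
\sigma(c)=\lambda c\quad\text{in } A_{\geq b}\qquad\text{for all } c\in\Omega.
\end{equation}
In particular, every element of $\Omega$ above $b$ is constant with the same value. Since $\sigma(t)=e$, we have $t\in F$. Hence $F$ is an ideal.

\subsection{Tame atoms}
\begin{definition}
The atom $e$ is \emph{tame} if $\supp\sigma(b)\subseteq P_{\leq z}$ for every $b\in\Omega$ and every common upper bound $z$ of $b$ and $e$.
\end{definition}

As $eb=t\cdot\sigma(b)$, all atoms are tame when $A$ is bounded. \emph{For the rest of this section we assume that $e$ is tame.}

Let $c\in F$. By definition, $\supp\sigma(c)$ contains some $w>c$. Lemma \ref{lemma:support}(1) shows that $w\geq e$, so $c\vee e$ exists, and tameness forces $w=c\vee e$. We write
\[
c^+=c\vee e,\qquad G^+=\{c^+\mid c\in G\}\quad\text{for } G\subseteq F.
\]

\begin{lemma}\label{lemma:tame}
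The following hold.
\begin{enumerate}
\item If $b\in\Omega$ and $\sigma(b)\neq0$ in $A_{\geq z}$, then $z\in P_{\leq b}\cup(F_{\leq b})^+$.
\item Each $c\in F$ is the largest element of $\Omega$ below $c^+$. The set $F^+$ is an ideal of $P_{\geq e}$, and $c\mapsto c^+$ is an isomorphism of posets $F\to F^+$.
\item For an ideal $G\subseteq F$ we have $\spn{G\cup G^+}=\spn{G}+\sigma\spn{G}$. The composition of $\sigma\colon\spn{F}\to A$ with $A\to A_{\geq e}$ is injective.
\item If $b$ is constant with value $\lambda$, there are $\tilde b\in b+\spn{F_{\leq b}}$ and $0\neq u\in\spn{F_{\leq b}}$ such that $(\sigma-\lambda)\tilde b=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\Omega$, the first claim is Lemma \ref{lemma:support}(1). Let $z\geq e$ and $c=z\wedge b$. By Lemma \ref{lemma:support}(2), $\supp\sigma(c)$ contains some $w\geq z$. Then $w>c$, so $c\in F$ and $w=c^+\leq z$. Hence $z=c^+$.

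Since $c^+\in\supp\sigma(c)$, we may apply the first claim with $b=c$ to any $z\leq c^+$. This gives $P_{\leq c^+}=P_{\leq c}\cup(P_{\leq c})^+$, and the second claim follows. The first claim also shows that $\sigma(c)$ is a non-zero multiple of $c^+$ modulo $\spn{P_{\leq c}\cup(P_{<c})^+}$. The third claim follows by triangularity.

For the last claim, set $G=F_{\leq b}$. A constant element $b'\leq b$ has value $\lambda$, so by \eqref{eqn:constant} it does not occur in $\sigma(b)-\lambda b$. Thus
\[
(\sigma-\lambda)b\in\spn{G\cup G^+}=\spn{G}+(\sigma-\lambda)\spn{G}.
\]
Write $(\sigma-\lambda)b=u+(\sigma-\lambda)u'$ accordingly and set $\tilde b=b-u'$. Then $\tilde b\neq0$ and $\sigma\neq\lambda$, so $u\neq0$.
\end{proof}

\begin{lemma}\label{lemma:mixed}
Let $b,b'\in\Omega$, and write the standard expansion of $bb'$ as
\[
bb'=g+\sum_{q\geq e}u_qq,
\]
where $g$ only involves elements of $\Omega$ and $u_q\in\spn{P_{\leq b\wedge b'\wedge q}}$. For any $q$ with $u_q\in\spn{F}$, we have $u_q=0$.
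\end{lemma}
\begin{proof}
Multiplying by $\sigma$ gives an identity in $A$. Both $\sigma bb'$ and $\sigma g$ lie in $A_1\cdot\spn{\Omega}$, so $\sum_q\sigma(u_q)q=0$ in $A_{\geq e}$. By Lemma \ref{lemma:tame}(1), the image of $\sigma(u_q)$ in $A_{\geq e}$ is supported on $[e,q]$. The $q$th summand is therefore a combination of standard monomials with larger factor $q$. It follows that each $\sigma(u_q)$ vanishes in $A_{\geq e}$, and we conclude by Lemma \ref{lemma:tame}(3).
\end{proof}

\subsection{The contraction}
Let $K=\KK(\sigma)$. The \emph{contraction} of $A$ at $e$ is the $K$-algebra
\[
A^e=K\cdot A\subseteq\Frac A.
\]
It is a domain with the same fraction field as $A$. We denote $K$-spans by $K\spn{Z}$.

\begin{proposition}\label{prop:contraction}
The contraction $A^e$ is an ASL on $P_{\geq e}$ over $K$. Moreover:
\begin{enumerate}
\item $K\spn{G}=K\spn{G^+}$ for every ideal $G\subseteq F$, and $K\spn{\Omega}=K\spn{F^+}$;
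\item $K\spn{P_{\leq q}}=K\spn{[e,q]}$ for every $q\geq e$;
\item the ideal $F^+$ is closed for $A^e$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with the linear independence over $K$ of the standard monomials on $P_{\geq e}$. After clearing denominators, a relation takes the form $\sum_{i=0}^m\sigma^if_i=0$, where the $f_i$ are $\KK$-linear combinations of these monomials. Then $\sum_i t^{m-i}e^if_i=0$ in $A$. All monomials in this sum are standard, and the exponent of $t$ determines $i$. Hence every $f_i$ is zero.

By Lemma \ref{lemma:tame}(3) we have $G^+\subseteq K\spn{G}$. As $G^+$ is independent over $K$ and has as many elements as $G$, we obtain $K\spn{G}=K\spn{G^+}$. Together with Lemma \ref{lemma:tame}(4), this shows
\begin{equation}\label{eqn:span}
b\in K\spn{F_{\leq b}}=K\spn{(F_{\leq b})^+}\qquad\text{for all } b\in\Omega.
\end{equation}
Claims (1) and (2) follow, and $A^e$ is generated over $K$ by $P_{\geq e}$.

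For $c\in F$, let $M_c$ be the $K$-span of the standard monomials $c_1^+c_2^+$ with $c_1\leq c_2$ in $F$ and $c_1\leq c$. We show by induction on $c$ that
\begin{equation}\label{eqn:M}
c\cdot K\spn{\Omega}\subseteq M_c.
\end{equation}
Let $G=\{b\in F\mid b\not\geq c\}$, which is empty or an ideal. By (1), $K\spn{\Omega}$ is spanned by $G$ together with the elements $b^+$ for $b\in F_{\geq c}$. For the latter, $cb^+\in M_c$ by \eqref{eqn:span} applied to $c$. For $b\in G$, we apply Lemma \ref{lemma:mixed} to $cb$. Since $P_{\leq c}\subseteq F$, all $u_q$ vanish. So $cb$ is a combination of monomials $pq$ with $p\leq b\wedge c<c$ and $q\in\Omega$. By induction these lie in $M_p\subseteq M_c$. This proves \eqref{eqn:M}.

We can now verify (A2). Let $x,y\geq e$, and let $pq$ with $p\leq q$ occur in the standard expansion of $xy$ in $A$. Thus $p\leq x\wedge y$. If $p\geq e$, the monomial $pq$ already has the required form. If $p\in\Omega$ and $q\geq e$, we expand $p$ by \eqref{eqn:span}; every element of $(F_{\leq p})^+$ is below both $q$ and $x\wedge y$. If $p,q\in\Omega$, then by \eqref{eqn:span} and \eqref{eqn:M} we have $pq\in\sum_c M_c$, where $c$ ranges over $F_{\leq p}$. Again $c^+\leq x\wedge y$ for all such $c$.

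Hence $A^e$ satisfies (A2), its standard monomials span it, and it is an ASL. Finally, (3) follows from \eqref{eqn:M} and $K\spn{F^+}=K\spn{F}$.
\end{proof}

\begin{example}
In Example \ref{ex:triangle}, take $e=x_1$, so that $\sigma=\sigma_1$. Here $F=\{t,x_2,x_3\}$, whereas $x_{23}$ is constant with value $0$ because $\sigma(x_{23})=t$. The contraction is generated over $\KK(\sigma)$ by $x_1,x_{12},x_{13}$, subject to $x_{12}x_{13}=\sigma^{-1}x_1^2$. The pair of lines defined by $A_{\geq e}$ has become a smooth conic.
\end{example}

\subsection{Closed ideals under contraction}
\begin{proposition}\label{prop:closed}
The following hold.
\begin{enumerate}
\item If $\Theta\subseteq P$ is closed for $A$ and contains $e$, then $\Theta_{\geq e}$ is closed for $A^e$. In particular, if $A$ is bounded then so is $A^e$.
\item If $\Theta\subseteq P_{\geq e}$ is closed for $A^e$ and contains $F^+$, then $\Omega\cup\Theta$ is closed for $A$. In particular, $\Omega\cup F^+$ is closed for $A$.
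\item If $j\in P_{\geq e}\smallsetminus F^+$ is removable for $A^e$, then it is removable for $A$.
\item The atom $e$ is removable for $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, note that $e$ is also tame for $\KK[\Theta]$. By Proposition \ref{prop:contraction}, the subalgebra $\KK[\Theta]^e$ of $A^e$ is an ASL on $\Theta_{\geq e}$, so this ideal is closed. The statement about boundedness is the case of principal ideals.

For the second claim, let $x,y\in\Omega\cup\Theta$. Write the standard expansion in $A$ as
\[
xy=g+\sum_{q\notin\Omega\cup\Theta}v_qq,
\]
where $g$ only involves elements of $\Omega\cup\Theta$ and $v_q\in\spn{P_{\leq q}}$. By Proposition \ref{prop:contraction}(1), $xy-g$ belongs to $K[\Theta]$. Its standard expansion in $A^e$ thus only involves $\Theta$. On the other hand, $v_q\in K\spn{[e,q]}$ by Proposition \ref{prop:contraction}(2). So $v_qq$ is a combination of standard monomials of $A^e$ with larger factor $q\notin\Theta$. It follows that all $v_q$ are zero.

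The third claim is the second one for $\Theta=(\Omega_j)_{\geq e}$. This contains $F^+$ because $F^+$ is an ideal of $P_{\geq e}$ avoiding $j$.

For the last claim, let $b,b'\in\Omega$ and consider the expansion of Lemma \ref{lemma:mixed}. As $\Omega\cup F^+$ is closed, only elements $q=c^+$ with $c\in F$ can contribute. For these, $u_q\in\spn{P_{\leq c}}\subseteq\spn{F}$ by Lemma \ref{lemma:tame}(2), and so $u_q=0$.
\end{proof}

\section{Bounded straightening laws}\label{sec:bounded}
In this section $A$ is a bounded ASL domain on $P$. Every atom is then tame, and each contraction is again a bounded ASL domain.

\subsection{Maximal chains and intervals}
\begin{lemma}\label{lemma:pure}
Let $x_0<\dots<x_r$ be a maximal chain of $P$. Then $x_0,\dots,x_r$ are algebraically independent and $\Frac A=\KK(x_0,\dots,x_r)$. In particular, $P$ and all its closed ideals are pure.
\end{lemma}
\begin{proof}
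Monomials in the $x_i$ are standard, which gives the independence. The equality is clear for $r=0$. For $r>0$, induction applied to the contraction at $x_1$ gives $\Frac A=\KK(x_1/x_0)(x_1,\dots,x_r)$, as desired. Thus $r+1$ is the transcendence degree of $\Frac A$, whichever chain we chose. The same applies to $\KK[\Theta]$ for any closed ideal $\Theta$.
\end{proof}

This proves Theorem \ref{thm:bounded}(1); the purity statement also follows from \cite{ks}. For Theorem \ref{thm:bounded}(2), let $x\leq y$. We pass to $\KK[P_{\leq y}]$ and contract successively along a saturated chain from $t$ to $x$. The result is an ASL domain on $[x,y]$.

\subsection{Removable elements}
\begin{lemma}\label{lemma:minimal}
If $\Theta$ is a closed ideal, every minimal element $j$ of $P\smallsetminus\Theta$ is removable.
\end{lemma}
\begin{proof}
We use induction on $\#P$. If $j$ is an atom, apply Proposition \ref{prop:closed}(4). Otherwise, choose an atom $e<j$, and let $F$ be as in \S\ref{sec:contraction}. By minimality $e\in\Theta$. If we had $j=c^+$ with $c\in F$, then $c\in\Theta$ and $j$ would occur in $ec=t\cdot\sigma(c)$, although $\Theta$ is closed. Hence $j\notin F^+$.

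By Proposition \ref{prop:closed}(1), $\Theta_{\geq e}$ is closed for $A^e$, and $j$ is minimal in its complement. So $j$ is removable for $A^e$ by induction, and for $A$ by Proposition \ref{prop:closed}(3).
\end{proof}

\begin{lemma}\label{lemma:maximal}
Let $j$ be maximal among the removable elements of $P$. Then every $z\geq j$ covers an element of $\Omega_j$.
\end{lemma}
\begin{proof}
We again use induction on $\#P$. Suppose first that $j=e$ is an atom. The ideal $\Omega_e\cup F^+$ is closed. By Lemma \ref{lemma:minimal}, a minimal element of its complement would be removable and strictly above $e$. Thus $P_{\geq e}=F^+$, and $z=c^+$ for some $c\in F$. Any $y$ with $c<y\leq z$ is above $e$ by Lemma \ref{lemma:tame}(2), hence equals $c\vee e=z$. So $z$ covers $c$.

Now suppose that there is an atom $e<j$. The element $j$ is minimal outside the closed ideal $\Omega_j$. As in the previous proof, $j\notin F^+$ and $j$ is removable for $A^e$. No element above $j$ lies in $F^+$, so by Proposition \ref{prop:closed}(3), $j$ is also maximal among the elements removable for $A^e$. The claim follows by induction.
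\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}(3)}
We argue by induction on $\#P$, and may assume $P\neq\{t\}$. By Lemma \ref{lemma:pure}, $P$ is pure; let $\rk$ be its rank function, with $\rk t=0$. The induction hypothesis applies to $P_{\geq e}$ for every atom $e$, and to every proper closed ideal. Hence $(x,y)$ and $P_{>x}$ are spherical for $x>t$, and $(t,y)$ is spherical unless $y$ is the largest element of $P$. If $P$ has a largest element $\hat1$, then $P_{>t}$ is a cone. It thus remains to show that
\[
\overline P=\begin{cases}(t,\hat1)&\text{if $P$ has a largest element $\hat 1$},\\ P_{>t}&\text{otherwise}\end{cases}
\]
is spherical. Let $n$ be its dimension; we may assume $n\geq0$.

Since atoms are removable, we can choose a maximal removable element $j$. Suppose that $P$ has no largest element and that all its maximal elements are above $j$. Then $j$ has a join with every element of $\overline P$, so $\overline P$ is contractible and we are done.

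In all other cases, $\Omega_j$ contains a maximal element of $\overline P$. Indeed, if $\hat1$ exists, this is Lemma \ref{lemma:maximal} for $z=\hat1$. Hence the subposet $(\Omega_j)_{>t}$ of $\overline P$ has dimension $n$, and it is $(n-1)$-connected by induction. We add to it the elements $z\geq j$ of $\overline P$ one at a time, in order of decreasing rank. Adding $z$ attaches a cone along the join
\[
(\Omega_j\cap P_{\leq z})_{>t}\ *\ \overline P_{>z}.
\]
The ideal $\Omega_j\cap P_{\leq z}$ is proper and closed, and it has rank $\rk z-1$ by Lemma \ref{lemma:maximal}. The first factor is therefore $(\rk z-3)$-connected by induction. The second factor is spherical of dimension $n-\rk z$, that is, $(n-\rk z-1)$-connected. So the join is $(n-2)$-connected, and by \S\ref{sec:top} each step preserves $(n-1)$-connectedness. Thus $\overline P$ is spherical.

The statement about $A$ now follows from \cite[Corollary 4.2]{eisenbud}.\qed

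\section{Automatic boundedness}
\subsection{Cyclic elements}\label{sec:cyclic}
We no longer assume that $A$ is bounded. If all join-irreducibles of $P$ are atoms, then Lemma \ref{lemma:support}(1) shows at once that every atom is tame, hence removable. To reach cyclic elements of higher rank we contract along the chain below them. Contraction can create non-cyclic join-irreducibles, and the hypothesis of the next lemma is designed to keep track of these.

\begin{lemma}\label{lemma:cyclic}
Let $A$ be an ASL domain on $P$, let $d\neq t$ be cyclic, and let $e$ be the atom below $d$. Assume that each join-irreducible of $P$ is cyclic or lies above a cyclic element that is constant for $e$. Then $d$ is removable.
\end{lemma}
\begin{proof}
We use the notation of \S\ref{sec:contraction}, and induct on the length of the chain $[t,d]$.

\subsubsection*{Step I: $e$ is tame}
Let $b\in\Omega$, let $w\in\supp\sigma(b)$, and let $j\leq w$ be join-irreducible. It suffices to show that $j\leq b$ or $j=e$. For $j\in\Omega$ this is Lemma \ref{lemma:support}(1), so suppose that $j>e$. If $j$ is cyclic, then $j\wedge b=t$. Lemma \ref{lemma:support}(2) then says that $\sigma(t)=e$ is non-zero in $A_{\geq j}$, which is false. If $j$ lies above a constant element, then \eqref{eqn:constant} forces $w=b$, contradicting $w\geq e$.

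So $e$ is tame. If $d=e$, we are done by Proposition \ref{prop:closed}(4). Otherwise let $e'$ be the element of $[t,d]$ covering $e$, and set $\sigma'=e'/e$. The only element of $\Omega$ below $e'$ is $t$, and $t^+=e$, so $e'\notin F^+$. Hence no element of $F^+$ is above $e'$, and in particular $d\notin F^+$. By Proposition \ref{prop:closed}(3), it is enough to verify the hypothesis of the lemma for the ASL $A^e$ on $P_{\geq e}$, its cyclic element $d$, and its atom $e'$.

\subsubsection*{Step II: constant elements descend}
Let $i\in\Omega$ be constant for $e$ with value $\lambda$, and set $G=F_{\leq i}$. We claim that some element of $G^+$ is constant for $e'$ in $A^e$.

Write $(\sigma-\lambda)\tilde\imath=u$ as in Lemma \ref{lemma:tame}(4). Since $e'\wedge b=t$ for all $b\in\Omega$, both $\ell=e'\tilde\imath/t$ and $(\sigma-\lambda)\ell=e'u/t$ belong to $A_1$. Thus $e\ell\in tA_1$, so $\ell$ vanishes in $A_{\geq e}$. In other words, $\ell\in\spn{\Omega}$. By Proposition \ref{prop:contraction}(1),
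\[
u\in K\spn{G^+}\qquad\text{and}\qquad\sigma'(u)=\sigma^{-1}(\sigma-\lambda)\ell\in K\spn{F^+}.
\]
Let $c^+\in G^+$ be maximal in the support of $u$, now viewed as a non-zero linear form of $A^e$. By Lemma \ref{lemma:support}(1) for $A^e$ and $e'$, the images under $\sigma'$ of all other terms of $u$ vanish in $(A^e)_{\geq c^+}$. Therefore every $w\geq c^+$ in $\supp\sigma'(c^+)$ occurs in $\sigma'(u)$, and so lies in $F^+$. Then $w\not\geq e'$, and Lemma \ref{lemma:support}(1) gives $w=c^+$. This means that $c^+$ is constant for $e'$.

\subsubsection*{Step III: conclusion}
Let $j'$ be join-irreducible in $P_{\geq e}$, and let $y$ be the element of $P_{\geq e}$ that it covers. Choose a join-irreducible $j\leq j'$ of $P$ with $j\not\leq y$. Then $j'=j\vee e$. Note that by Lemma \ref{lemma:tame}(2), if $c\in F$ is cyclic in $P$, then $c^+$ is cyclic in $P_{\geq e}$.

If $j$ lies above a cyclic element $i$ that is constant for $e$, then Step II provides an element $c^+\leq j'$ that is cyclic in $P_{\geq e}$ and constant for $e'$. If not, then $j$ is cyclic, and either $j>e$ or $j\in F$. Accordingly $j'=j$ or $j'=j^+$, and in both cases $j'$ is cyclic in $P_{\geq e}$.
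\end{proof}

For a set $S$ of join-irreducibles, let $P_S$ be the ideal of those $x\in P$ such that all join-irreducibles below $x$ belong to $S$.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By Lemma \ref{lemma:cyclic}, every join-irreducible is removable. Hence $P_S$, being the intersection of the $\Omega_j$ over all join-irreducibles $j\notin S$, is closed. Every principal ideal is of the form $P_S$.
\end{proof}

Combining this proof with Lemma \ref{lemma:pure}, we obtain a simple test for integrality.

\begin{cor}\label{cor:pure}
Suppose that $P$ is integral and that its join-irreducibles are cyclic. Then $P_S$ is pure for every set $S$ of join-irreducibles.
\end{cor}

\subsection{An integral lattice with a non-integral interval}\label{sec:unbounded}
\begin{example}
Let $L$ be the lattice on ten elements whose order is generated by
\[
t<a,b<x<c_1,c_2,c_3<w<\hat1,\qquad c_3<w'<\hat1.
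\]
Take $a,b,x,w,\hat1$ and an auxiliary element $s$ to be independent variables, and set
\[
t=\frac{ab}{w},\qquad c_1=\frac{b}{s},\qquad c_2=\frac{b}{s-1},\qquad c_3=as,\qquad w'=\frac{a^2s(s-1)}{w}.
\]
The domain generated by $L$ satisfies (A2), since
\begin{gather*}
ab=c_1c_3=tw,\qquad c_2c_3=tw+ac_2,\qquad c_1c_2=bc_2-bc_1,\\
ww'=c_3^2-ac_3,\qquad c_1w'=tc_3-ta,\qquad c_2w'=tc_3.
\end{gather*}

To check (A1) we may ignore $x$ and $\hat1$. A standard monomial then has the form $a^\alpha b^\beta w^\gamma\phi(s)$, where $\phi$ is $1$ or has a single pole, of some order $m$, at $0$, $1$ or $\infty$. The pole and $m$ determine the exponents of $a$ and $b$ contributed by the $c_i$ and $w'$. Together with $\alpha$ and $\beta$, they determine the factor in $t,a,b$, because $a$ and $b$ do not both occur in it. Then $\gamma$ determines the factor in $w,w'$, because these do not both occur either. So for fixed $\alpha,\beta,\gamma$, the pole and its order determine the monomial, and the standard monomials are linearly independent.

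Hence $L$ is integral over every field. The interval $[x,\hat1]$ has join-irreducibles $c_1,c_2,c_3,w'$, all cyclic. For $S=\{c_1,c_3,w'\}$ the ideal $[x,\hat1]_S=\{x,c_1,c_3,w'\}$ is not pure. By Corollary \ref{cor:pure} this interval is not integral, and by Theorem \ref{thm:bounded}(2) no ASL domain on $L$ is bounded. Note that $L$ is still Cohen-Macaulay, as its order complex is the join of a simplex, a $0$-sphere and a tree.
\end{example}

\section{Face lattices and projective geometries}
\subsection{Matroids}\label{sec:matroids}
We now prove the three parts of Theorem \ref{thm:matroid}. The lattice $L=L(\Delta)$ is atomic, so all results above apply to it. We refer to \cite{oxley} for matroid terminology.

\begin{proof}[Proof of Theorem \ref{thm:matroid}(1)]
By Corollary \ref{cor:pure}, $\Delta$ and all its induced subcomplexes are pure. This property characterizes matroids, see \cite[\S III.3]{stanley}.
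\end{proof}

For the second part we use the Segre embedding of the closure of a linear space in a product of projective lines, a variety studied by Ardila and Boocher \cite{ab}. Its straightening laws come from partial fraction decomposition.

\begin{proof}[Proof of Theorem \ref{thm:matroid}(2)]
Represent $\Delta$ by linear forms $\ell_1,\dots,\ell_n$ spanning the dual of $\KK^r$. Choose general $a_i\in\KK$, and set $h_i=\ell_i-a_i$. For every dependent set $S$, the constant $1$ is then a linear combination of the $h_i$ with $i\in S$. Let $t$ be a new variable, and for any set $S$ put
\[
x_S=t\prod_{i\in S}h_i^{-1}.
\]
If $S$ is dependent, $x_S$ is a linear combination of the $x_{S\smallsetminus i}$ with $i\in S$. Hence every $x_S$ is a linear combination of the $x_I$ with $I\in\Delta$. Let $A$ be the domain generated by these $x_I$.

For $I,J\in\Delta$, the product $x_Ix_J=x_{I\cap J}x_{I\cup J}$ is a combination of terms $x_{I\cap J}x_{I'}$ with $I'\in\Delta$. Either $I'\supseteq I\cap J$, or the two indices of such a term have intersection strictly contained in $I\cap J$. So (A2) follows by induction on $\#(I\cap J)$.

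The standard monomials of degree $m$ are the $t^m\prod_ih_i^{-\nu_i}$, where $0\leq\nu_i\leq m$ and the support of $\nu$ is in $\Delta$. Suppose that they satisfy a non-trivial linear relation. Let $I$ be maximal among the supports that occur, and let $p$ be a general point of $\{h_i=0\mid i\in I\}$. No other $h_i$ vanishes at $p$. Extend the $h_i$ with $i\in I$ to a system of coordinates at $p$, and expand the relation as a Laurent series. Terms in which all $h_i$ with $i\in I$ have negative exponent only arise from the $\nu$ with support $I$. These give distinct Laurent monomials, a contradiction.

Thus $A$ is an ASL domain on the poset of faces of $\Delta$. If $\Delta$ is not a simplex, we adjoin a new variable for the largest element of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}(3)]
We may assume that $\Delta$ has at least three vertices. Let $A$ be an ASL domain on $L$ over $\KK$; it is bounded by Theorem \ref{thm:cyclic}. For a vertex $e$, write $\sigma_e=e/t$ and let $F_e$ be the ideal $F$ of \S\ref{sec:contraction}.

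We first show that no face $J$ with $\#J\geq2$ is removable. Choose distinct $e,f\in J$ and a vertex $e'\neq e$ parallel to $e$. If $J$ were removable, the ideal $\Omega_J\cap L_{J\cup e'}$ would be closed. It has $J\smallsetminus f$ as a maximal element, but also contains the larger face $(J\smallsetminus e)\cup e'$. This contradicts Lemma \ref{lemma:pure}.

By Lemma \ref{lemma:minimal}, the closed ideal $\Omega_e\cup F_e^+$ therefore contains all faces. So $I\smallsetminus e\in F_e$ whenever $e\in I\in\Delta$, and Lemma \ref{lemma:tame}(3) gives
\[
\spn{L_{\leq I}}=\spn{L_{\leq I\smallsetminus e}}+\sigma_e\spn{L_{\leq I\smallsetminus e}}.
\]
By induction, $\spn{L_{\leq I}}$ is spanned by the elements $t\prod_{e\in J}\sigma_e$ with $J\subseteq I$.

Let $E=\Frac A$, and consider the vectors $d\sigma_e$ in the space of K\"ahler differentials of $E$ over $\KK$. If $B$ is a basis of $\Delta$, Lemma \ref{lemma:pure} and the previous paragraph show that $E$ has transcendence degree $\#B+2$ and is generated by $t$, $\hat1$ and the $\sigma_e$ with $e\in B$. Hence the $d\sigma_e$ with $e\in B$ are linearly independent.

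Next, let $C$ be a circuit, let $e\in C$, and set $b=C\smallsetminus e$. If $b\in F_e$, then $b^+=\hat1$, and by Lemma \ref{lemma:tame}(2) the circuit $C$ contains all vertices. This is impossible, since there are at least three vertices and two of them are parallel. So $b$ is constant for $e$, and Lemma \ref{lemma:tame}(4) gives
\[
\sigma_e=\lambda+u/\tilde b\in\KK(\sigma_f\mid f\in b).
\]
Hence the $d\sigma_f$ with $f\in C$ are linearly dependent.

We have represented $\Delta$ over the rational function field $E$. As $\KK$ is infinite, a general specialization of the variables gives a representation over $\KK$.
\end{proof}

\begin{example}
The parallel elements in Theorem \ref{thm:matroid}(3) cannot be dispensed with. In the proof of Theorem \ref{thm:matroid}(2), let $C$ be a circuit-hyperplane of $\Delta$, and let $y$ be a linear form outside the span of the $\ell_i$ with $i\in C$. Assign the generator $yx_C$ to the new face of the relaxation $\Delta\cup\{C\}$.

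For $S\supsetneq C$, the form $y$ is a combination of the $h_i$ with $i\in S$, so $yx_S\in A_1$. Thus (A2) follows as before. A standard monomial containing the new generator $a\geq1$ times is $y^a$ times a function of $t$ and the $\ell_i$ with $i\in C$, while the old standard monomials have degree at most zero in $y$. For fixed $a$, the new monomials are $(yx_C)^a$ times distinct old ones. So (A1) holds as well. In particular, the non-Pappus matroid has a face lattice that is integral over $\QQ$, although it is not representable over any field.
\end{example}

\subsection{Dependence on the field}\label{sec:fields}
\begin{proof}[Proof of Corollary \ref{cor:fields}]
Given a matroid $M$, delete its loops and add a parallel copy of each remaining element. The resulting matroid $\Delta$ is representable over the same fields as $M$. By Theorem \ref{thm:matroid}, $L(\Delta)$ is integral over an infinite field $\KK$ if and only if $M$ is representable over $\KK$. Moreover, a lattice that is integral over a finite field $\KK$ is integral over the rational function field $\KK(s)$.

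The first claim now follows by taking $M$ to be the Fano and the non-Fano matroid. The second follows from a theorem of Sturmfels \cite{sturmfels}: representability of matroids over $\QQ$ is decidable if and only if the existence of rational zeros of integer polynomials is.
\end{proof}

\subsection{Complemented modular lattices}\label{sec:modular}
\begin{proof}[Proof of Corollary \ref{cor:modular}]
A finite complemented modular lattice $L$ is atomic. It is a product of two-element chains and subspace lattices of projective geometries with at least three points on each line, see \cite[Chapter IV]{birkhoff}.

Suppose that some factor has rank at least three. In that geometry, let $S$ consist of all points of a line together with a point $p$ off this line. Every line through $p$ has a point outside $S$, so $p$ is a maximal element of $L_S$. Since $L_S$ also contains a line, it is not pure, and $L$ is not integral by Corollary \ref{cor:pure}.

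Suppose instead that all factors have rank at most two. Each is then the face lattice of a matroid of rank one, and carries the ASL domain constructed in \S\ref{sec:matroids}. If $A$ and $A'$ are ASLs on $P$ and $P'$, it is immediate from (A1) and (A2) that $\bigoplus_nA_n\otimes A_n'$ is an ASL on $P\times P'$. Our ASLs lie in rational function fields over $\KK$, so their Segre product does too. It is therefore an ASL domain on $L$.
\end{proof}

\begin{thebibliography}{MMT26}
\bibitem[HQ26]{hq} T.~Hibi and A.~A.~Qureshi. An algebra with straightening laws which is an integral domain and which is not Cohen--Macaulay. arXiv:2611.28761, 2026.
\end{thebibliography}

\end{document}
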